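\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{claim*}{Claim}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\lozenge$}}{\end{proof}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
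\DeclareMathOperator{\SL}{SL}

\title{Isbell's conjecture for Artin primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A permutation group is called fair if each of its elements of $2$-power order has a fixed point. Isbell conjectured in 1960 that, for every odd $b$, only finitely many of the numbers $2^ab$ are degrees of transitive fair groups. This was known for $b=1$ and $b=3$. We prove the conjecture for every sufficiently large prime $b$ with $2$ as a primitive root, and show that the degrees which occur are then exactly $b$, $2b$, $4b$ and $8b$. Given the recently announced proof that there are infinitely many such primes, it follows that the threshold in Isbell's conjecture does not tend to infinity with $b$. We also construct a transitive fair group of degree $8b$ for every odd $b\geq5$.
\end{abstract}

\maketitle

\section{Introduction}

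We say that a finite permutation group is \emph{fair} if every element of $2$-power order has a fixed point. Isbell \cite{Isbell} observed that there is a transitive fair group of degree $n$ exactly when some intersecting family of $2^{n-1}$ subsets of an $n$-set has a transitive automorphism group. Such a family consists of the winning coalitions of a voting rule which treats all $n$ voters alike and never produces a tie.

For odd $b$, let $m(b)$ be the least $a_0$ such that no transitive fair group has degree $2^ab$ with $a\geq a_0$, and put $m(b)=\infty$ if there is no such $a_0$. Our subject is the following conjecture from 1960.

\begin{conjecture}[Isbell]\label{conj:isbell}
For every odd $b$, the number $m(b)$ is finite.
\end{conjecture}

It is easy to see that $m(1)=1$, and Cameron, Frankl and Kantor \cite{CFK} proved that $m(3)=2$. We know of no other value of $b$ for which the conjecture has been established; see \cite{CER,Harper} for background. A natural strengthening, concerning $p$-groups with boundedly many orbits, was disproved by Crestani and Spiga \cite{CS}.

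More is known about lower bounds. Let $h_2(b)$ be the largest codimension of a subspace of $\F_2^b$ whose cyclic shifts cover $\F_2^b$. Cameron, Ellis and Raynaud \cite{CER} show that $m(b)>h_2(b)$, and that $h_2(b)\geq2$ for odd $b\geq5$. They also record Spiga's bound $m(2^r-1)>(r-1)^2$ for odd primes $r$. The first of these inequalities led Cameron \cite{Cameron} to ask whether $h_2(b)\to\infty$, which would imply that $m(b)\to\infty$.

An \emph{Artin prime} is a prime with $2$ as a primitive root. Aaronson, Groenland and Johnston \cite{AGJ} proved that $h_2(b)=2$ for every Artin prime $b\geq 5$. This restricts one construction of fair groups, in which the Sylow $2$-subgroup is elementary abelian, but it gives no upper bound on $m(b)$. Our main result determines $m(b)$ itself.

\begin{theorem}\label{thm:main}
Let $b$ be a sufficiently large Artin prime. Then there is a transitive fair group of degree $2^ab$ if and only if $a\leq3$. In particular, $m(b)=4$.
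\end{theorem}

Hooley \cite{Hooley} showed that, under the generalised Riemann hypothesis, a positive proportion of all primes are Artin primes. A recent preprint of OpenAI \cite{OpenAI} gives an unconditional proof that there are infinitely many. We use that result only to deduce the following.

\begin{corollary}
Conjecture \ref{conj:isbell} holds for infinitely many $b$, and $m(b)$ does not tend to infinity as $b\to\infty$ over the odd integers.
\end{corollary}

The value $4$ is one more than the abelian construction suggests. The extra factor of $2$ comes from a group of nilpotency class $2$, which we describe in Section \ref{sec:lower}.

\begin{theorem}\label{thm:lower}
For every odd $b\geq5$ there is a transitive fair group of degree $8b$.
\end{theorem}

Most of the work goes into the upper bound for $2$-groups.

\begin{theorem}\label{thm:2groups}
Let $b\geq11$ be an Artin prime. Let $P$ be a permutation $2$-group with $b$ orbits, and suppose that these are permuted cyclically by a permutation which normalises $P$. If the orbits have size at least $16$, then $P$ contains a derangement.
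\end{theorem}

Our approach is built on that of \cite{AGJ}. Vectors in $\F_2^b$ are said there to \emph{work together} if every vector has a cyclic shift orthogonal to all of them. When $b$ is an Artin prime, a field structure allows one of the vectors to be normalised to $\e=(0,1,\dots,1)$, and the others can then be studied through induced subgraphs of a Cayley digraph.

If the group $P$ in Theorem \ref{thm:2groups} has no derangement, then its Frattini quotient gives a pair of vectors $\e,v$ which work together. A test vector for which exactly one shift is orthogonal to both corresponds to a coset of $\Phi(P)$ whose elements can have fixed points in only one orbit. There are enough such cosets to determine the action of $P$ on $8b$ points, and to leave three possible shapes for an action on $16b$ points. We rule these out by calculations in the field.

For this we need to know that $v$ is \emph{symmetric}, meaning that $v_i=v_{-i}$ for all $i$. This is the prime case of \cite[Conjecture 1.3]{AGJ}, and we prove it in Section \ref{sec:vectors}.

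\begin{theorem}\label{thm:sym}
Let $p\neq7$ be an odd prime. If $v\in\F_2^p$ works together with $\e$, then $v$ is symmetric.
\end{theorem}

Theorem \ref{thm:2groups} is proved in Section \ref{sec:2groups}, and Theorem \ref{thm:main} is deduced from it in Section \ref{sec:proof}. Only this last step uses the classification of finite simple groups or needs $b$ to be large. Conjecture \ref{conj:isbell} remains open for general $b$, and we give some further problems in Section \ref{sec:concl}.

\subsection{Notation}
A \emph{derangement} is a permutation with no fixed points. A \emph{word} is a vector indexed by $\Z/b\Z$, and $V\leq\F_2^b$ is the space of words of even weight. We write $\langle\cdot,\cdot\rangle$ for the standard inner product on $\F_2^2$. The Frattini subgroup $\Phi(P)$ of a $2$-group $P$ is generated by the squares and contains all commutators. Fairness passes to subgroups and to actions on systems of blocks, and we use this without comment.

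\section{Fair groups of degree $8b$}\label{sec:lower}

We start from the covering subspace of codimension $2$ given in \cite[Lemma 2]{CER}, and add one further coordinate.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For $x\in V$ and $i\in\Z/b\Z$, put
\[
\varphi_i(x)=(x_i,\;x_{i-1}+x_{i+1}),\qquad B_i(x)=(x_{i+2},\;x_{i-1}).
\]
For $x\in V$ and $c\in\F_2^b$, let $g_{x,c}$ be the permutation of $\Z/b\Z\times\F_2^2\times\F_2$ given by
\[
(i,u,w)\mapsto\bigl(i,\;u+\varphi_i(x),\;w+\langle B_i(x),u\rangle+c_i\bigr).
\]
Applying $g_{x',c'}$ and then $g_{x,c}$ gives $g_{x+x',c''}$, where $c''_i=c_i+c'_i+\langle B_i(x),\varphi_i(x')\rangle$. Define $q(x)=\sum_ix_ix_{i+2}+\wt(x)/2\in\F_2$. Then
\[
\sum_i\langle B_i(x),\varphi_i(x')\rangle=\sum_i(x_{i+2}x'_i+x_ix'_{i+2})+\sum_ix_ix'_i=q(x+x')+q(x)+q(x').
\]
Hence the permutations $g_{x,c}$ with $\sum_ic_i=q(x)$ form a $2$-group $P$, which is normalised by the shift $i\mapsto i+1$. As $b\geq5$, each $\varphi_i$ is surjective, so the group $P\rtimes C_b$ is transitive. Its $2$-elements all lie in $P$.

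Let $g_{x,c}\in P$. If $x=0$, then $c$ has even weight, so some $c_i$ is zero and there is a fixed point. If $x\neq0$, then $x$ has an odd number of zeros, so it has a maximal cyclic run of zeros of odd length. If the run has length $1$, let $i$ be its position. Otherwise, let $i$ be its second last position. In both cases $\varphi_i(x)=0$ and $B_i(x)\neq0$, so $g_{x,c}$ fixes $(i,u,w)$ for any solution $u$ of $\langle B_i(x),u\rangle=c_i$.
\end{proof}

Forgetting coordinates gives transitive fair groups of degrees $4b$, $2b$ and $b$ as well.

\section{Vectors which work together}\label{sec:vectors}

\subsection{Symmetry}
Throughout this subsection, $p$ is an odd prime and $v\in\F_2^p$ is a non-symmetric vector which works together with $\e$. Let $A\subseteq\Z/p\Z$ be the support of $v$, and consider the digraph with an arc $x\to x+a$ for all $x\in\Z/p\Z$ and $a\in A$. An induced subgraph is \emph{bad} if it has an odd number of vertices and either all its outdegrees or all its indegrees are odd. We will use the following results from \cite[Section 4]{AGJ}.

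\begin{lemma}[{\cite[4.1--4.6]{AGJ}}]\label{lem:AGJ}
After replacing $v$ by $v+\e$ if necessary, we have $A\neq\emptyset$ and $A\cap-A=\emptyset$, and the digraph has no bad subgraph. The length $k$ of a shortest directed cycle is even, and $k|A|>p$. Every vertex outside a shortest directed cycle is joined to it by at least two arcs.
\end{lemma}

In particular, $4\leq k<p$. By a \emph{cycle} we will now mean a $k$-tuple of elements of $A$ with sum zero. Any reordering of a cycle is a cycle, and its partial sums from any starting point trace out a shortest directed cycle in the digraph.

\begin{observation}\label{obs:basic}\leavevmode
\begin{enumerate}
\item The sum of two entries of a cycle does not lie in $A$.
\item If $k+1$ elements of $A$ have sum zero and are listed in any cyclic order, then two consecutive ones have their sum in $A$.
\item Let $c_0\to\dots\to c_{k-1}\to c_0$ be a shortest directed cycle. If $x\to c_i$ and $c_j\to x$, then $j\in\{i-1,i-2\}$.
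\item If no $c_j$ sends an arc to $x$, then $x$ sends exactly two arcs to the $c_i$. The same holds with all arcs reversed.
\end{enumerate}
\end{observation}

\begin{proof}
Parts (1) and (3) hold because there is no closed walk of length less than $k$. For the same reason, a chord of a directed cycle of length $k+1$ must skip exactly one vertex. There is a chord, since an induced odd cycle is bad, and this gives (2).

In (4), the number of arcs is at least $2$, and it is even since otherwise $x$ and the $c_i$ induce a bad subgraph. Suppose that it is at least $4$. Swapping two consecutive steps of the cycle changes at most one vertex, so $x$ still sends at least three arcs to the new cycle. By (3), it receives none, and so it again sends at least four. As in \cite[Lemma 4.6]{AGJ}, repeated swaps translate the cycle by a non-zero element, and hence produce all its translates. But some translate contains an in-neighbour of $x$. The reversed statement follows by applying $x\mapsto-x$.
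\end{proof}

The next lemma is the heart of the proof of Theorem \ref{thm:sym}.

\begin{lemma}\label{lem:transfer}
Let $(a_1,\dots,a_k)$ be a cycle, and let $y\in A$. If $y+a_2\in A$, then $a_1-y\in A$.
\end{lemma}

\begin{proof}
Given $y_0\in\Z/p\Z$ and a cycle $(a_1,\dots,a_k)$, write $y_j=y_0+a_1+\dots+a_j$. Call the cycle \emph{exceptional for $y_0$} if $y_0\notin-A$ and $y_1,y_2\in A$. In this case, parts (3) and (4) of Observation \ref{obs:basic} with $x=0$ show that no $y_j$ lies in $-A$, and that only $y_1$ and $y_2$ lie in $A$. If the lemma fails, then the given cycle is exceptional for $y_0=y-a_1$.

\begin{claim*}
A cycle which is exceptional for $y_0$ remains so if we reorder it, or if we replace two of its entries by two elements of $A$ with the same sum.
\end{claim*}

\begin{claimproof}
Replacing $a_j,a_{j+1}$ by two elements with the same sum, where $2\leq j<k$, changes only $y_j$. This is harmless if $j\geq3$. If $j=2$, then the new $y_2$ is not in $-A$ by (3), so it is in $A$ by (4). In particular, we may reorder $a_2,\dots,a_k$. This shows that $y_1+a_3\in A$, and that neither $y_1+a_3+a_2$ nor $y_1+a_3+a_4$ lies in $A$.

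It remains to show that we may swap $a_1$ and $a_2$. If $y_0+a_2\notin-A$, then $y_0+a_2\in A$ by (4), as required. Otherwise $y'=-y_0-a_2$ lies in $A$, and the $k+1$ elements
\[
y',\quad a_2,\quad y_1+a_3,\quad a_4,\ \dots,\ a_k,\quad a_2
\]
of $A$ have sum zero. No two cyclically consecutive ones have their sum in $A$, by the previous paragraph, part (1) and the fact that $y'+a_2=-y_0\notin A$. This contradicts (2).
\end{claimproof}

The entries of the cycle are not all equal, since $k<p$. As $A\cap-A=\emptyset$, we may therefore order them so that $a_k-a_1\notin A\cup\{0\}$. Put $y_0'=y_0+a_1-a_k$.

Suppose that $y_0'\in-A$. Then $-y_0'$ and $y_2$ are elements of $A$ with sum $a_2+a_k$. By the claim, there is a cycle which is exceptional for $y_0$ and begins with $-y_0'$. This gives $a_k-a_1=y_0-y_0'\in A$, contrary to our choice.

So $y_0'\notin-A$, and $(a_k,a_2,\dots,a_{k-1},a_1)$ is exceptional for $y_0'$. By the claim, so is the original cycle. Repeating the argument shows that $y_0+n(a_1-a_k)\notin-A$ for every $n\geq0$, which is impossible as $p$ is prime.
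\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
We keep the notation above and show that $p=7$. For $a\in A$, let $N(a)=\{y\in A:a+y\in A\}$. By Lemma \ref{lem:transfer}, if $a$ and $a'$ are two entries of a cycle and $y\in N(a)$, then replacing them by $a+y$ and $a'-y$ gives another cycle.

Every cycle has an entry $a$ with $N(a)\neq\emptyset$. Indeed, since $2k|A|>2p$, some vertex is joined to the corresponding directed cycle by at least three arcs. By parts (3) and (4) of Observation \ref{obs:basic}, it has two consecutive in-neighbours or two consecutive out-neighbours on the cycle.

Choose a cycle $(y,t_1,\dots,t_{k-1})$ which minimises $\sum_i|N(t_i)|$.

\begin{claim*}
Each $N(t_i)$ is empty.
\end{claim*}

\begin{claimproof}
Suppose that $s\in N(t_1)$, so that $(y-s,t_1+s,t_2,\dots)$ is a cycle. If $z\in N(t_1+s)$, then $(y-s,t_1+s+z,t_2-z,\dots)$ is also a cycle. Since $s\in N(y-s)$, Lemma \ref{lem:transfer} gives $t_1+z\in A$. Hence $N(t_1+s)\subseteq N(t_1)$. By minimality these sets are equal, so the new cycle is also minimal and $s\in N(t_1+s)$. Repeating this gives $t_1+ns\in A$ for every $n\geq 0$, a contradiction.
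\end{claimproof}

It follows that $N=N(y)$ is non-empty. Also $y\notin A+A$, because if $y=s+s'$ then the list $s,t_1,s',t_2,\dots,t_{k-1}$ contradicts Observation \ref{obs:basic}(2).

By Lemma \ref{lem:transfer}, $t_1-N\subseteq A$, so we can write $t_1=s+s'$ with $s,s'\in A$. If $k\geq6$, then the list $s,t_2,s',t_3,y,t_4,\dots,t_{k-1}$ contradicts Observation \ref{obs:basic}(2). So $k=4$, and the list $s,t_2,s',y,t_3$ shows that $s'\in N$ for every such decomposition. Therefore $t_1-N=N$, and likewise $t_2-N=t_3-N=N$. As $p$ is prime, the $t_i$ are all equal to some $t$, and $3t+y=0$.

Since $y\notin A+A$, Lemma \ref{lem:transfer} shows that the other entries $a$ of any cycle containing $y$ have $N(a)=\emptyset$. By the argument just given, they are all equal to $t$.

We next show that $A=N\cup\{t\}$. Let $z\in A\setminus(N\cup\{t\})$, and consider the arcs between $z$ and the directed cycle $0\to t\to2t\to3t\to0$. There must be one besides $0\to z$. The arcs $z\to t$ and $3t\to z$ would each give $z\in N$. The arc $z\to2t$ would give the cycle $(z,2t-z,t,y)$, and so $z=t$. The arc $z\to3t$ would create a directed triangle, and $t\to z$ would give $z-t\in N(t)$. Hence $2t\to z$, that is, $z-2t\in A$.

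Now $z-2t\neq t$, since $3t=-y\notin A$. Also $z-2t\notin N$, since otherwise $t-(z-2t)=-y-z$ lies in $A$ and there is a directed triangle. So $A\setminus(N\cup\{t\})$ is closed under subtracting $2t$, and must be empty.

Scale so that $y=1$. Every element of $A$ other than $t$ has its successor in $A$, and $0\notin A$, so $A=\{1,\dots,t\}$ with $t\geq2$. There are no directed triangles, so $3t<p$, and hence $p=3t+1$. If $t\geq3$, the list $2,t-1,2,t-1,t-1$ contradicts Observation \ref{obs:basic}(2). Thus $t=2$ and $p=7$.
\end{proof}

\subsection{Words and field elements}\label{sec:field}
From now on, $b\geq11$ is an Artin prime. Let $F=\F_2(\zeta)$, where $\zeta$ is a primitive $b$th root of unity, so that $|F|=2^{b-1}$. For non-zero $\chi\in\Z/b\Z$, let $f\mapsto f^{(\chi)}$ be the automorphism which sends $\zeta$ to $\zeta^\chi$. Then $f^{(2)}=f^2$, and we write $\bar f=f^{(-1)}$. Let $F_0=\{f:f=\bar f\}$, and let $\Tr$ and $\Tr_0$ be the traces from $F$ and $F_0$ to $\F_2$. Note that $\Tr f=\Tr_0(f+\bar f)$, which vanishes on $F_0$.

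For $x\in F$, define the word $[x]$ by $[x]_i=\Tr(\zeta^ix)$. The map $x\mapsto[x]$ is an isomorphism from $F$ to $V$, and
\[
[1]=\e,\qquad \sum_i[x]_i[x']_i=\Tr(x\bar x').
\]
Under the cyclic shift, $\F_2^b$ is the sum of two irreducible modules, namely $V$ and the constant words. The endomorphisms of the module $V$ are the maps $\ell*[x]=[\ell x]$ with $\ell\in F$.

\begin{lemma}\label{lem:two}
Let $f_1,\dots,f_c\in F$ be linearly independent over $\F_2$, and suppose that the words $[f_1x],\dots,[f_cx]$ have a common zero for every $x\in F$. Then $c\leq2$, and if $c=2$ then $f_2/f_1\in F_0$.
\end{lemma}

\begin{proof}
We may assume that $f_1=1$. If $x=\sum_jx_j\zeta^j$, then the entries of $[fx]$ are the inner products of $[f]$ with the cyclic shifts of $(x_j)$. So the words $[f_\nu]$ work together, and $c\leq h_2(b)=2$ by \cite[Theorem 1.2]{AGJ}. By Theorem \ref{thm:sym}, $[f_2]$ is symmetric, which says that $f_2=\bar f_2$.
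\end{proof}

A \emph{quadratic word} is a word which depends on $x\in F$ and has the form $Q(x)=\sum_\nu[f_\nu x][f'_\nu x]$, with products taken coordinatewise. For such a word, put
\[
Q^\Delta=\sum_\nu f_\nu f'_\nu,\qquad Q^{\chi,\psi}=\sum_\nu\bigl(f_\nu^{(\chi)}{f'_\nu}^{(\psi)}+f_\nu^{(\psi)}{f'_\nu}^{(\chi)}\bigr).
\]

\begin{lemma}\label{lem:quad}
The word $Q(x)$ lies in $V$ for all $x$ if and only if $Q^{1,-1}=0$. Suppose that this holds, that $R$ is another quadratic word, and that $R(x)+\ell*Q(x)$ is a constant word for every $x$. Then $R^\Delta=\ell^2Q^\Delta$, and $R^{\chi,\psi}=\ell^{(\chi+\psi)}Q^{\chi,\psi}$ whenever $\chi\neq\pm\psi$.
\end{lemma}

\begin{proof}
Expanding the traces gives
\[
Q(x)_i=\sum_\chi(Q^\Delta)^{(\chi)}x^{(2\chi)}\zeta^{2\chi i}+\sum_{\{\chi,\psi\}}Q^{\chi,\psi}x^{(\chi)}x^{(\psi)}\zeta^{(\chi+\psi)i},
\]
where the second sum is over pairs of distinct elements. A word $(\sum_sc_s\zeta^{si})_i$ lies in $V$ exactly when $c_0=0$, and then applying $\ell*$ multiplies each $c_s$ by $\ell^{(s)}$. The functions $x^{(\chi)}$ and $x^{(\chi)}x^{(\psi)}$ are distinct monomials in $x$ of degree less than $|F|$, so we may compare their coefficients.
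\end{proof}

Now fix $a\in F_0\setminus\F_2$, and let
\[
\U=\{x\in F:\text{the only common zero of $[x]$ and $[ax]$ is at position }0\}.
\]
Note that $1\in\U$. The proof of the first part of the next lemma is adapted from that of \cite[Lemma 3.6]{AGJ}.

\begin{lemma}\label{lem:U}\leavevmode
\begin{enumerate}
\item Every $\F_2$-linear form on $F$ vanishes at some point of $\U$.
\item For each $\varepsilon\in\F_2$, there is $j\neq0$ with $[a]_j=\varepsilon$ and $1+\zeta^j+\zeta^{-j}\in\U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The support $A$ of $[a]$ is symmetric and does not contain $0$, so it defines a Cayley graph on $\Z/b\Z$. This is neither empty nor complete. For a set $S$ of odd size, let $x_S=\sum_{j\in S}\zeta^{-j}$. The zeros of $[x_S]$ are the elements of $S$, and $[ax_S]_i$ is the parity of the number of neighbours of $i$ in $S$. So $x_S\in\U$ exactly when $0$ is the only vertex of even degree in the graph induced on $S$.

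For $S=\{0,j,-j\}$, this condition says that $[a]_j\neq[a]_{2j}$. Doubling permutes the non-zero residues in a single cycle, on which $[a]$ is not constant, and (2) follows.

Suppose that a linear form is equal to $1$ on $\U$, and let $w_j$ be its value at $\zeta^{-j}$. Then $w_0=1$ and $\sum_jw_j=0$. If $j,j'\in A$ are distinct and not adjacent, then $S=\{0,j,j'\}$ shows that $w_j=w_{j'}$. We claim that $w$ is constant on $A$.

If not, let $C$ be the smaller of its two level sets in $A$. Put $C_0=C\cup\{0\}$, and let $E$ be the complement of $A$ in $\Z/b\Z$. Then $C_0+E\subseteq C\cup E$, and the latter set has size $|C_0|+|E|-1$. If $|A\setminus C|\geq2$, then the Cauchy--Davenport and Vosper theorems \cite[Theorems 5.4 and 5.9]{TaoVu} show that $C_0$ and $E$ are arithmetic progressions with the same difference $d$. Both contain $0$, and $E=-E$. So $E$ contains $\pm d$ while $C$ contains one of $\pm d$, a contradiction. If $|A\setminus C|=1$, then $A=\{j,-j\}$, and these two vertices are not adjacent, so $w_j=w_{-j}$. This proves the claim.

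Replacing $a$ by $a+1$ complements the graph and does not change $\U$. So $w$ is also constant on the non-neighbours of $0$. Both sets have even size, so $\sum_{j\neq0}w_j=0$, a contradiction.
\end{proof}

Let $B=(B_1,B_2)$ be a pair of linear forms on $F$, say $B(x)=(\Tr(\gamma x),\Tr(\beta x))$. We associate with it the quadratic word
\[
Z(x)=[x][\gamma x]+[ax][\beta x].
\]
Writing $d=Z^\Delta=\gamma+a\beta$, we have
\begin{equation}\label{eq:Z}
Z^{\chi,\psi}=d^{(\chi)}+d^{(\psi)}+(a^{(\chi)}+a^{(\psi)})(\beta^{(\chi)}+\beta^{(\psi)}).
\end{equation}
So $Z(x)\in V$ for all $x$ exactly when $d\in F_0$. In that case, writing $\omega=\beta+\bar\beta$,
\begin{equation}\label{eq:BF0}
B(x)=\bigl(\Tr_0(a\omega x),\Tr_0(\omega x)\bigr)\qquad\text{for }x\in F_0.
\end{equation}

\begin{lemma}\label{lem:pencil}
Let $B$ and $B'$ be two pairs of linear forms, with quadratic words $Z$ and $Z'$, and let $\ell\in F_0$. Suppose that, for every $x$, the word $Z(x)$ lies in $V$ and the word $Z'(x)+\ell*Z(x)$ is constant. Then $B(1)$ and $B'(1)$ are linearly dependent.
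\end{lemma}

\begin{proof}
By Lemma \ref{lem:quad}, $d'=\ell^2d\in F_0$. In view of \eqref{eq:BF0}, it suffices to show that $\omega$ and $\omega'$ are linearly dependent over $\F_2$. Let $\delta=(d+d^2)/(a+a^2)$, and define $\delta'$ in the same way. For $\chi=\pm1$ and $\psi=\pm2$, Lemma \ref{lem:quad} and \eqref{eq:Z} give four equations
\[
\delta'+{\beta'}^{(\chi)}+{\beta'}^{(\psi)}=\ell^{(\chi+\psi)}\bigl(\delta+\beta^{(\chi)}+\beta^{(\psi)}\bigr).
\]
Adding the equations for $(1,2)$ and $(-1,-2)$, and then those for $(1,-2)$ and $(-1,2)$, we get
\[
\omega'+{\omega'}^2=\ell^{(3)}(\omega+\omega^2)=\ell(\omega+\omega^2).
\]
If $\omega\in\F_2$, then $\omega'\in\F_2$ and we are done. Otherwise $\ell^{(3)}=\ell$. Adding the equation for $(1,2)$ to those for $(-1,2)$ and $(1,-2)$ in turn now gives $\omega'=\ell\omega$ and ${\omega'}^2=\ell\omega^2$. Hence $\ell\in\F_2$, as required.
\end{proof}

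\section{$2$-groups with $b$ orbits}\label{sec:2groups}

In this section we prove Theorem \ref{thm:2groups}. Suppose that $P$ has $b$ orbits of size at least $16$ and contains no derangement. Let $\alpha$ normalise $P$ and permute its orbits cyclically. By passing to a power, we may assume that the order of $\alpha$ is a power of $b$.

\subsection{The Frattini quotient}

\begin{lemma}
We may assume that the orbits have size $16$ and that $\alpha$ has order $b$.
\end{lemma}

\begin{proof}
Take a maximal chain of $\langle P,\alpha\rangle$-invariant partitions $\mathcal P_0,\mathcal P_1,\dots$, each refining the last, where $\mathcal P_0$ consists of the orbits of $P$. Let $j\leq3$, and suppose that each of the first $j$ steps divides every part in two. Then $\mathcal P_j$ has at most $8b$ parts, and $\alpha^b$ fixes them all since it has odd order.

The stabiliser of one of these parts acts primitively on its $s$ subparts. Its intersection with $P$ acts as a regular elementary abelian group, on which $\alpha^b$ acts irreducibly. So $s=2$ or $s\geq2^{b-1}$.

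In the second case $[P,\alpha^b]$ acts non-trivially on $\mathcal P_{j+1}$ and trivially on $\mathcal P_j$. The kernel of $P$ on $\mathcal P_j$ therefore induces a regular group on the subparts of each part. It has at most $8b$ orbits on $\mathcal P_{j+1}$, while each of its elements fixes at least $s>8b$ parts. This contradicts the orbit-counting lemma. Hence $s=2$, and we may pass to the action on $\mathcal P_4$.
\end{proof}

Using $\alpha$, identify all the orbits with one set $Y$ of size $16$. Then $P$ is a subgroup of $\operatorname{Sym}(Y)^b$ which is invariant under the cyclic shift, and we write its elements as $g=(g_i)$. We may assume that no proper shift-invariant subgroup of $P$ is transitive on the orbits. Let $D$ be the projection of $P$ to one coordinate, let $H$ be a point stabiliser in $D$, and write $\Phi=\Phi(D)$. Thus $\Phi$ is the projection of $\Phi(P)$.

\begin{lemma}\label{lem:top}
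As a module for the shift, $P/\Phi(P)$ is isomorphic to $F$, with the shift acting as multiplication by $\zeta$.
\end{lemma}

\begin{proof}
The module $P/\Phi(P)$ is a direct sum of trivial modules and copies of $F$. The map $g\mapsto g_0$ induces a surjection $\theta$ from it to the elementary abelian group $D/H\Phi$. A shift-invariant element with non-zero image would give a derangement, so $\theta$ is already surjective on the sum $F^n$ of the non-trivial constituents.

For each of the at most $15$ non-zero linear forms on $D/H\Phi$, the vectors $\mu\in F^n$ for which that form vanishes on $\theta(F\mu)$ make up a proper $F$-subspace. These subspaces do not cover $F^n$, so $\theta$ is surjective on some $F\mu$. The preimage of $F\mu$ in $P$ is transitive on the orbits, and so is all of $P$.
\end{proof}

If $g\in P$ has image $x\in F$, we say that $g$ and $g_0$ \emph{lie over} $x$. A homomorphism $\psi:D\to\F_2$ can be regarded as a linear form $\psi(x)=\Tr(fx)$. We call $f$ its \emph{symbol}, and note that $(\psi(g_i))_i=[fx]$. By rescaling the identification with $F$, we can give any one non-zero $\psi$ the symbol $1$.

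We will repeatedly use the following consequence of the decomposition of $\F_2^b$.

\begin{observation}\label{obs:even}
A shift-invariant subspace of $\F_2^b$ which does not contain the all-ones word is $0$ or $V$.
\end{observation}

\begin{lemma}
The group $D/H\Phi$ has order $4$.
\end{lemma}

\begin{proof}
The order is at least $2$, and it is at most $4$ by Lemma \ref{lem:two}. Suppose that it is $2$. Then $D$ acts on a system of four blocks by maps $(u,w)\mapsto(u+\varphi,w+Bu+c)$, where $\varphi$ and $B$ are homomorphisms to $\F_2$ and $\Phi$ acts non-trivially. Let $\varphi$ have symbol $1$ and $B$ have symbol $\beta$.

The square of such a map adds $\varphi B$ to $w$. So each element of $\Phi(P)$ adds a word to the coordinates $w$, and these words lie in $V$ by Observation \ref{obs:even}. In particular $[x][\beta x]\in V$ for all $x$. Lemma \ref{lem:quad} gives $\beta\in F_0$, so $\Tr\beta=0$.

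If $g$ lies over $1$, then $\varphi(g_i)=1$ for $i\neq0$ and $\varphi(g_0)=B(g_0)=0$. Multiplying by an element of $\Phi(P)$ if necessary, we may assume that $g_0$ adds $1$ to $w$. Then $g$ is a derangement.
\end{proof}

Choose a subgroup strictly between $H$ and $H\Phi$. We can then give $Y$ coordinates $(u,w,y)\in\F_2^2\times\F_2\times\F_2$ in which each $g\in D$ acts as
\[
(u,w,y)\mapsto\bigl(u+\varphi(g),\;w+f_g(u),\;y+k_g(u)+r_g(u)w\bigr).
\]
Here $\varphi=(\varphi_1,\varphi_2)$ is a surjective homomorphism, and $f_g$, $k_g$ and $r_g$ are functions $\F_2^2\to\F_2$. The group $\Phi$ is transitive on the four points with any given value of $u$.

We normalise so that $\varphi_1$ has symbol $1$, and do so again after any linear change of the coordinate $u$. By Lemma \ref{lem:two}, the symbol $a$ of $\varphi_2$ lies in $F_0\setminus\F_2$. Define $\U$ as in Section \ref{sec:field}. An element of $P$ lying over a point of $\U$ has no fixed points outside orbit $0$, which gives the following.

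\begin{observation}\label{obs:U}
Every element of $D$ which lies over a point of $\U$ has a fixed point in $Y$. The elements lying over a given point form a coset of $\Phi$.
\end{observation}

\subsection{Actions on eight points}
The next lemma will be applied to two different actions.

\begin{lemma}\label{lem:eight}
Let $D$ act on $\F_2^2\times\F_2$ by $(u,\sigma)\mapsto(u+\varphi(g),\sigma+h_g(u))$. Suppose that $\Phi$ acts non-trivially, and that $h_g$ is non-constant whenever $g$ lies over a point of $\U$. Then there is a homomorphism $B:D\to\F_2^2$, surjective on $\ker\varphi$, such that $h_g(u)+\langle B(g),u\rangle$ is constant for every $g$.
\end{lemma}

\begin{proof}
Consider the spaces of functions $\mathcal F=\{h_g:\varphi(g)=0\}$ and $\mathcal F_0=\{h_g:g\in\Phi\}$. Taking commutators shows that $h(u+t)+h(u)$ lies in $\mathcal F_0$ for all $h\in\mathcal F$ and $t\in\F_2^2$.

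On $\ker\varphi\leq F$ there is a linear map to $\mathcal F/\mathcal F_0$, and by assumption it vanishes nowhere on $\U$. Lemma \ref{lem:U}(1) therefore shows that $\dim\mathcal F/\mathcal F_0\geq2$. If $\mathcal F$ contained a function of degree $2$, then $\mathcal F_0$ would contain all affine functions and would have codimension at most $1$. As $\mathcal F_0$ is non-zero and invariant under translation, it contains the constants. It follows that $\mathcal F$ consists of all the affine functions, and $\mathcal F_0$ of the constants.

If $\varphi(g)\neq0$, then $h_{g^2}(u)=h_g(u)+h_g(u+\varphi(g))$ is constant, so $h_g$ is again affine. Its linear part $B(g)$ is a homomorphism.
\end{proof}

Consider the action on $(u,w)$. Some element of $\Phi$ adds $1$ to $w$, so Observation \ref{obs:U} shows that $f_g$ is non-constant when $g$ lies over a point of $\U$. Hence, for all $g\in D$,
\[
f_g(u)=\langle B(g),u\rangle+\text{constant}.
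\]
The forms $\varphi_1,\varphi_2,B_1,B_2$ are linearly independent, and
\begin{equation}\label{eq:Bnonzero}
B(x)\neq0\quad\text{for all }x\in\U.
\end{equation}
Let $\gamma$ and $\beta$ be the symbols of $B_1$ and $B_2$.

For $n\in\Phi$, write $z(n)$ for the constant $f_n$. For $n\in\Phi(P)$, write $\mathbf z(n)$ for the word $(z(n_i))_i$. By Observation \ref{obs:even}, these words make up exactly $V$. If $g\in P$ lies over $x$, then $\mathbf z(g^2)$ is the quadratic word $Z(x)$ associated with $B$. In particular, $d=\gamma+a\beta$ lies in $F_0$.

\subsection{Actions on sixteen points}
Let $M=\{n\in\Phi:z(n)=0\}$. Each element of $M$ adds a function of $(u,w)$ to $y$. These functions form a non-zero $D$-invariant space, which therefore contains the constant function $1$.

Call an element of $P$ a \emph{flip} if, for some word $c$, it acts on each orbit $i$ by adding $c_i$ to $y$. By Observation \ref{obs:even}, the word of any flip has even weight.

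If $g\in D$ lies over a point of $\U$, then the pairs $(u,w)$ fixed by $g$ form a set $L_g\times\F_2$, where $L_g$ is the line $f_g(u)=0$. Every function on $L_g$ is the restriction of an affine function of $u$. Observation \ref{obs:U} thus gives the following.

\begin{observation}\label{obs:line}
If every affine function of $u$ is added to $y$ by some element of $M$, and $g$ lies over a point of $\U$, then $r_g$ does not vanish identically on $L_g$.
\end{observation}

\begin{lemma}\label{lem:case1}
We have $r_n=0$ for all $n\in M$.
\end{lemma}

\begin{proof}
Suppose not. The space $\{r_n:n\in M\}$ is invariant under translation, so some $n_0\in M$ has $r_{n_0}=1$. If $\varphi(g)=0$, then the commutator of $n_0$ and $g$ adds $f_g(u)$ to $y$, so Observation \ref{obs:line} applies. Using it for both $g$ and $gn_0$, we see that $r_g$ is non-constant on $L_g$ whenever $g$ lies over a point of $\U$.

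The maps $(u,\sigma)\mapsto(u+\varphi(g),\sigma+r_g(u))$ define an action of $D$ which satisfies the hypotheses of Lemma \ref{lem:eight}. Hence $r_g(u)=\langle B'(g),u\rangle+\text{constant}$, and $B(x)$ and $B'(x)$ are linearly independent for all $x\in\U$.

For $n\in\Phi(P)$, let $\mathbf z'(n)$ be the word formed by the constants $r_{n_i}$. The commutator of $n,n'\in\Phi(P)$ is a flip with word $\mathbf z(n)\mathbf z'(n')+\mathbf z(n')\mathbf z'(n)$, so this word has even weight. In particular, if $\mathbf z(n)=0$ then $\mathbf z'(n)$ is orthogonal to $V$, and so is constant. It follows that there is $\ell\in F$ such that $\mathbf z'(n)+\ell*\mathbf z(n)$ is always constant. The weight condition now says that $\Tr((\ell+\bar\ell)x\bar x')=0$ for all $x,x'\in F$, so $\ell\in F_0$. Taking $n=g^2$, we obtain a contradiction to Lemma \ref{lem:pencil}.
\end{proof}

\begin{lemma}\label{lem:normalform}
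We can choose the coordinates so that the following hold for some $\kappa\in\F_2$.
\begin{enumerate}
\item For all $g\in D$ we have $r_g=\kappa f_g+\rho(g)$, where $\rho=\kappa(B_2+\varphi_2)$.
\item For $n\in\Phi$ we have $k_n(u)=\lambda(n)u_1+\text{constant}$, where $\lambda:\Phi\to\F_2$ is a homomorphism and $\lambda(g^2)=\kappa(B_1+\varphi_1+\rho)B_1$, evaluated at $g$.
\item If $\kappa=0$, then every $k_g$ is affine.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:case1}, there is a function $r$ with $r_n=z(n)r$ for all $n\in\Phi$. It is invariant under translation, so it is a constant $\kappa$. Thus $\Phi$ is trivial in the action $(u,\sigma)\mapsto(u+\varphi(g),\sigma+r_g(u)+\kappa f_g(u))$, and the group induced is elementary abelian. Take a subgroup of it which is regular on the values of $u$, and let the graph of $\mu:\F_2^2\to\F_2$ be one of its orbits. Then $r_g(u)+\kappa f_g(u)+\mu(u)+\mu(u+\varphi(g))$ is constant for every $g$.

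Replacing $y$ by $y+\mu(u)w$ adds $\mu(u)+\mu(u+\varphi(g))$ to $r_g$. So we may assume that $r_g=\kappa f_g+\rho(g)$ for some homomorphism $\rho$. Composing maps now gives
\begin{align*}
k_{g^2}(u)&=k_g(u)+k_g(u+\varphi)+\bigl(\kappa+\kappa\langle\varphi,B\rangle+\rho\bigr)f_g(u),\\
k_{nn'}(u)&=k_n(u)+k_{n'}(u)+\kappa z(n)z(n')\qquad(n,n'\in\Phi),
\end{align*}
where $\varphi$, $B$ and $\rho$ are evaluated at $g$. Hence $k_n$ is affine for all $n\in\Phi$, and its linear part $(\lambda_1(n),\lambda_2(n))$ is a homomorphism on $\Phi$.

Write the coefficient of $u_1u_2$ in $k_g$ as $\eta(g)+\kappa B_1(g)B_2(g)$. The same coefficient in $k_{gg'}$ is the sum of those in $k_g$ and $k_{g'}$, plus $\kappa(B_1(g)B_2(g')+B_2(g)B_1(g'))$. So $\eta$ is a homomorphism, and the formula for $k_{g^2}$ gives
\begin{equation}\label{eq:lambda}
\begin{aligned}
\lambda_1(g^2)&=\eta\varphi_2+(\kappa B_1+\kappa\varphi_1+\rho)B_1,\\
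\lambda_2(g^2)&=\eta\varphi_1+(\kappa B_2+\kappa\varphi_2+\rho)B_2.
\end{aligned}
\end{equation}

By Lemma \ref{lem:U}(1), some $g$ lying over a point of $\U$ has $\rho(g)=0$, and then $r_g$ vanishes on $L_g$. By Observation \ref{obs:line}, $(\lambda_1,\lambda_2)$ is not surjective on $M$. After a linear change of $u$, we may assume that $\lambda_2$ vanishes on $M$, so that $\lambda_2\in\{0,z\}$.

Replacing $y$ by $y+u_jw$ adds $z$ to $\lambda_j$ and $\varphi_j$ to $\rho$, and leaves the other $\lambda$ unchanged. We may therefore assume that $\lambda_2=0$. Then $\eta\varphi_1=(\kappa B_2+\kappa\varphi_2+\rho)B_2$. A quadratic form over $\F_2$ is determined by its values, so this is an identity of polynomials. As $\varphi_1$ and $B_2$ are independent, $\kappa B_2+\kappa\varphi_2+\rho$ is $0$ or $\varphi_1$. Replacing $y$ by $y+u_1w$ if necessary, we may assume that it is $0$, and then $\eta=0$. All three statements follow, with $\lambda=\lambda_1$.
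\end{proof}

It remains to rule out the two values of $\kappa$.

\begin{lemma}\label{lem:kappa0}
We cannot have $\kappa=0$.
\end{lemma}

\begin{proof}
If $\kappa=0$, then $r_g=0$ and $k_g(u)=\langle B'(g),u\rangle+\text{constant}$ for a homomorphism $B'$. The group $\Phi$ acts by all four translations of $(w,y)$. Observation \ref{obs:U} then shows that $B(x)$ and $B'(x)$ are linearly independent for all $x\in\U$.

Each $n\in\Phi(P)$ acts by adding a pair of words $(\mathbf z(n),\mathbf z'(n))$, and these two words must have a common zero. The pairs form a shift-invariant space. It has no trivial constituent, so it lies in $V\oplus V$, and it is not all of $V\oplus V$. Hence $\mathbf z'=\ell*\mathbf z$ for some $\ell\in F$, and $\ell\in F_0$ by Lemma \ref{lem:two}. Taking $n=g^2$ again contradicts Lemma \ref{lem:pencil}.
\end{proof}

\begin{lemma}\label{lem:kappa1}
We cannot have $\kappa=1$.
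\end{lemma}

\begin{proof}
Suppose that $\kappa=1$, and let $\tau=\beta+a$ be the symbol of $\rho$. For $n\in\Phi(P)$, let $\boldsymbol\lambda(n)$ be the word $(\lambda(n_i))_i$. If $g\in P$ lies over $x$, then the commutator of $n$ and $g$ is a flip with word $\boldsymbol\lambda(n)[x]+\mathbf z(n)[\tau x]$. This has even weight for every $x$, so $\boldsymbol\lambda(n)+\bar\tau*\mathbf z(n)$ is a constant word.

The square of $n$ is a flip with word $\mathbf z(n)$, so every word in $V$ is the word of a flip. Suppose that $\mathbf z(n)=\e$. Then $n$ has no fixed points outside orbit $0$. If $\lambda(n_0)=0$, then $n_0$ adds a constant to $y$, and multiplying $n$ by a suitable flip gives a derangement. So $\lambda(n_0)=1$ for every such $n$.

It follows that no $n'\in\Phi(P)$ has $\mathbf z(n')=0$ and $\boldsymbol\lambda(n')$ equal to the all-ones word. If $\boldsymbol\lambda(n)+\bar\tau*\mathbf z(n)$ were non-zero for some $n$, then the product of the $b$ shifts of $n$ would be such an element. Hence
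\[
\boldsymbol\lambda=\bar\tau*\mathbf z\qquad\text{and}\qquad\Tr\tau=(\bar\tau*\e)_0=1.
\]
In particular, $\tau\neq\bar\tau$.

Taking $n=g^2$ gives $[(\gamma+1+\tau)x][\gamma x]=\bar\tau*Z(x)$. By Lemma \ref{lem:quad},
\[
(1+\tau)\bar\gamma\in F_0\qquad\text{and}\qquad(\gamma+1+\tau)\gamma=\bar\tau^2d.
\]
Since $\gamma=d+a^2+a\tau$ and $a,d\in F_0$, the first condition says that $(\tau+\bar\tau)(d+a^2+a)=0$. So $d=a+a^2$ and $\gamma=a(1+\tau)$, and the second condition becomes $\bar\tau=1+\tau$.

Thus $\beta+\bar\beta=1$ and $\Tr_0(1)=\Tr\tau=1$. For $x=1+\zeta^j+\zeta^{-j}$ with $j\neq0$, equation \eqref{eq:BF0} now gives
\[
B(x)=\bigl(\Tr_0(a)+[a]_j,\;\Tr_0(1)+\Tr\zeta^j\bigr)=\bigl(\Tr_0(a)+[a]_j,\;0\bigr).
\]
By Lemma \ref{lem:U}(2), we can choose $j$ so that $x\in\U$ and $B(x)=0$. This contradicts \eqref{eq:Bnonzero}.
\end{proof}

Lemmas \ref{lem:normalform}, \ref{lem:kappa0} and \ref{lem:kappa1} together prove Theorem \ref{thm:2groups}.

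\section{Proof of main result}\label{sec:proof}

Throughout this section, $b$ is a sufficiently large Artin prime. Since $2$ is not a square modulo $b$, we have $b\equiv\pm3\pmod8$. In particular, neither $b-1$ nor $b+1$ is a power of $2$. Note also that a transitive group of degree $2^j>1$ is never fair, because its Sylow $2$-subgroups are transitive and so contain derangements.

\begin{proposition}\label{prop:simple}
Let $T$ be a non-abelian simple group with a transitive fair action of degree $2^jb$. Then either $j=0$, or $T=\PSL_2(q)$ with $q=2b-1$, acting on the $2b$ points of the projective line.
\end{proposition}

Besides the classification of finite simple groups and Zsigmondy's theorem, we will use the following results.
\begin{enumerate}
\item[(A)] Let $T$ be a classical group whose natural module has dimension $n\geq13$ over a field of order $Q$. Then a maximal subgroup of $T$ belongs to one of Aschbacher's geometric classes, or is an alternating or symmetric group of degree at most $n+2$, or has order less than $Q^{3n}$ \cite{Liebeck}. The orders of the geometric subgroups are given in \cite[Chapter 4]{KL}.
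\item[(B)] For even $q\geq8$, every proper subgroup of $\PSL_2(q)$, $\PSU_3(q)$ or ${}^2B_2(q)$ has index whose odd part is at least $q-1$. A subgroup of $\PSL_2(b)$ of order prime to $b$ lies in a dihedral group of order $b\pm1$, or is $A_4$, $S_4$ or $A_5$. See \cite[Chapter 8]{BHR}.
\item[(C)] With finitely many exceptions, a simple group of Lie type of rank at least $2$ has no proper subgroup which is transitive on the chambers of its building. A proper subgroup which contains a Sylow subgroup for the defining characteristic lies in a proper parabolic subgroup. See \cite{Seitz}.
\item[(D)] Let $T$ be a simple group of Lie type over $\F_q$ in characteristic greater than $7$, and let $M<T$ have order divisible by every prime dividing $|T|$. Then $M$ lies in the normaliser of $\Omega^-_{2n}(q)$ in $\Omega_{2n+1}(q)$, of $\Omega_{2n-1}(q)$ in $\mathrm{P}\Omega^+_{2n}(q)$, or of $\PSp_2(q^2)$ in $\PSp_4(q)$, where $n$ is even \cite[Corollary 5]{LPS}. In each case $q^2$ divides $|T:M|$.
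\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:simple}]
Let $M$ be a point stabiliser. It contains a Sylow $r$-subgroup of $T$ for every prime $r\notin\{2,b\}$, and a conjugate of every $2$-element. As $b$ is large and divides $|T|$, the group $T$ is not sporadic.

\smallskip
\textbf{Case 1:} \emph{$T=A_n$.} Here $n\geq b$ and $M$ contains a $3$-cycle, so $M$ is not primitive. If $M$ were transitive, then its index would be divisible by every prime in $(n/2,n]$, and there are at least two of these. So $M$ fixes a set of size $k\leq n/2$, and $\binom nk$ divides $2^jb$. Every prime power dividing $\binom nk$ is at most $n$, so $\binom nk\leq n^2$ and $k\leq2$.

If $k=2$, then one of $n$ and $n-1$ is $b$ and the other is a power of $2$, which is impossible. If $k=1$, then $n$ is odd, since otherwise $A_n$ contains a fixed-point-free $2$-element. So $n=b$, and $M$ has index $2^j$ in $A_{b-1}$. If $j>0$, the same argument inside $A_{b-1}$ shows that $b-1$ is a power of $2$. Hence $j=0$.

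\smallskip
\textbf{Case 2:} \emph{$T$ is of Lie type over $\F_q$, where $q=2^f$.} The prime $b$ divides $q^d-1$ for some $d$, where $d\leq2n$ if $T$ is classical of dimension $n$, and $d\leq30$ otherwise. Since $2$ has order $b-1$ modulo $b$, this gives $b\leq fd+1$.

Suppose first that $T$ is classical and that $n$ exceeds a suitable absolute constant. The odd part of $|T|$ is $q^{(c+o(1))n^2}$, where $c=1/2$ in the linear and unitary cases and $c=1/4$ otherwise. By (A), the odd part of the order of a maximal subgroup is at most $q^{(c/2+o(1))n^2}$, unless that subgroup stabilises a subspace or is an orthogonal group $\mathrm O_n^\pm(q)$ inside $\mathrm{Sp}_n(q)$. For these exceptions the odd part of the index is at least $q^{n/2}-1$. In all cases the odd part of the index exceeds $2fn+1\geq b$, a contradiction.

Otherwise $d$ is bounded, and so $q-1>b$. Let $R$ be the stabiliser of a panel of the building, with $R=T$ if the rank is $1$. As $R$ contains a Sylow $2$-subgroup, its orbits on the cosets of $M$ have lengths divisible by $2^j$. The odd part of $|R:R\cap M|$ is therefore at most $b$. The group which $R$ induces on the chambers of the panel has a transitive normal subgroup of one of the three types in (B), over a field of order at least $q$. By (B), the image of $R\cap M$ contains this subgroup. This holds for every panel, so $M$ is transitive on chambers. That contradicts (C), or gives $M=T$ if the rank is $1$.

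\smallskip
\textbf{Case 3:} \emph{$T$ is of Lie type in characteristic $b$.} If $T\neq\PSL_2(b)$, then $b^2$ divides $|T|$. So every prime dividing $|T|$ divides $|M|$, and (D) gives a contradiction. If $T=\PSL_2(b)$, then $|M|$ is prime to $b$ and has the same odd part as $b^2-1$. By (B), either one of $b\pm1$ is a power of $2$, or that odd part divides $15$. Both are impossible.

\smallskip
\textbf{Case 4:} \emph{$T$ is of Lie type over $\F_q$, where $q$ is odd and prime to $b$.} By (C), $M$ lies in a maximal parabolic subgroup $R$. The action on the cosets of $R$ is fair, so the odd part of $|T:R|$ is $b$. This index is a product of values of cyclotomic polynomials at $q$. By Zsigmondy's theorem, each polynomial of order at least $3$ contributes its own odd prime, which does not divide $q+1$. So at most one such polynomial occurs. The Ree groups ${}^2G_2(q)$ are excluded because $q^2-q+1$ is then a product of two coprime odd factors. Up to duality, the order formulae leave the following actions:
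\begin{itemize}
\item $\PSL_d(q)$ on points, where $d$ is prime;
\item $\PSL_4(q)$ or $\PSp_4(q)$, of degree $(q+1)(q^2+1)$;
\item $\PSU_3(q)$ or $\PSU_4(q)$ on maximal totally isotropic subspaces.
\end{itemize}
In the last two items $q+1$ is a power of $2$, and so $q\equiv7\pmod8$. In the second, $b=(q^2+1)/2\equiv1\pmod8$, which is impossible. In the third, let $i^2=-1$. The matrix which is diagonal in an orthonormal basis, with entries $i$, $-i$ and otherwise $1$, gives a fixed-point-free $2$-element.

So $T=\PSL_d(q)$ with $d$ prime. If $d$ is odd, then $b=(q^d-1)/(q-1)$ and $T=\SL_d(q)$. If $d=2$, then involutions have fixed points only when $q\equiv1\pmod4$, so $q+1=2b$. It remains to show that $M=R$.

The group $M$ contains the unipotent radical of $R$. It also contains the factor $\SL_{d-1}(q)$ of a Levi subgroup. Otherwise, by (C), that factor has a proper parabolic subgroup of $2$-power index. This forces $d=3$ and $q\equiv7\pmod8$, and then $b\equiv1\pmod8$. So if $M\neq R$, then $M$ stabilises a non-zero vector up to multiplication by squares.

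Let $\nu$ generate the Sylow $2$-subgroup of $\F_q^\times$. If $d=2$, take the matrix $\operatorname{diag}(\nu,\nu^{-1})$. If $d$ is odd, take the block diagonal matrix formed by $(d-3)/2$ copies of this matrix, the entry $\nu$, and a $2$-element of $\F_{q^2}^\times$ of norm $\nu^{-1}$. In each case we have a $2$-element whose eigenvalues in $\F_q$ are all non-squares. It lies in no conjugate of $M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The degrees with $a\leq3$ occur by Section \ref{sec:lower}. Conversely, let $G$ be a transitive fair group of degree $2^ab$. Take a system $\mathcal B$ of at least two blocks on which $G$ acts primitively, and let $K$ be the kernel of this action. By fairness, $|\mathcal B|$ is not a power of $2$, so its odd part is $b$. By the O'Nan--Scott theorem, the socle $T$ of $G/K$ is either cyclic of order $b$ or non-abelian simple.

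Consider the action of $G/K$ on the set of $K$-orbits. Each $T$-orbit on this set has size divisible by $b$, so the number of $T$-orbits is a power of $2$. By fairness, $T$ is transitive. Using Proposition \ref{prop:simple} when $T$ is non-abelian, we see that either there are $b$ orbits of $K$, or there are $2b$ and $T=\PSL_2(2b-1)$ acts naturally on them. In both cases the $K$-orbits are the blocks of $\mathcal B$.

Let $P$ be a Sylow $2$-subgroup of $K$. The blocks have $2$-power size, so $P$ is transitive on each of them. By the Frattini argument, $G=KN$, where $N=N_G(P)$. If there are $b$ blocks, then some element of $N$ permutes them cyclically, and Theorem \ref{thm:2groups} gives $a\leq3$.

Suppose that there are $2b=q+1$ blocks. We show that they are singletons, so that $a=1$. If not, pass to the action of $N$ on a coarsest invariant partition which properly refines $\mathcal B$. The stabiliser of a block $i$ is now primitive on that block, so $P$ acts on it as a regular elementary abelian group $W_i$.

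Let $h\in N$ be a $2$-element which maps to an involution of $T$. Then $h^2\in P$, and $h$ fixes exactly two blocks, say $0$ and $\infty$. For $i\in\{0,\infty\}$, the elements $g\in P$ for which $gh$ has a fixed point in block $i$ form a coset of the preimage of $[W_i,h]$. This preimage is a proper subgroup of $P$. By fairness the two cosets cover $P$, so they are the cosets of a single subgroup of index $2$. Hence some non-trivial homomorphism $P\to\F_2$ factors through both $W_0$ and $W_\infty$. Moreover $[W_0,h]$ has index $2$ in $W_0$ and $h^2$ centralises $W_0$, so $|W_0|\leq4$.

Let $A_i$ be the set of non-trivial homomorphisms $P\to\F_2$ which factor through $W_i$. Then $|A_0|\leq3$, and $A_0\cap A_i\neq\emptyset$ for all $i$ because $T$ is $2$-transitive. The sets $A_0\cap A_i$ with $i\neq0$ form a single orbit under the stabiliser of block $0$, so there are at most three of them. The stabiliser in $T$ is primitive on the other $q$ blocks, since the squares generate $\F_q$ additively. So these sets are all equal, and some homomorphism lies in every $A_i$. Any element of $P$ outside its kernel is a derangement, a contradiction.
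\end{proof}

\begin{remark*}
If $G$ is soluble, then $T$ is cyclic and Proposition \ref{prop:simple} is not needed. For soluble groups, Theorem \ref{thm:main} therefore holds for every Artin prime $b\geq11$.
\end{remark*}

\section{Conclusion}\label{sec:concl}

We have not computed how large $b$ must be in Theorem \ref{thm:main}. For $b\geq11$, the only obstacle is the list of fair actions of simple groups. The case $b=5$ needs more, since the action of $A_5$ on ten points is fair and is not covered by our arguments.

\begin{problem}
Is $m(b)=4$ for every Artin prime $b\geq5$?
\end{problem}

The assumption that $2$ is a primitive root is used throughout Section \ref{sec:2groups}, through the irreducibility of $V$. For a general prime, $V$ has $(b-1)/\operatorname{ord}_b(2)$ irreducible constituents, and Spiga's examples show that $m(b)$ can be large when this number is large.

\begin{problem}
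For primes $b$, is $m(b)$ bounded by a function of $(b-1)/\operatorname{ord}_b(2)$?
\end{problem}

Finally, our proof of Theorem \ref{thm:sym} uses several times that $\Z/p\Z$ has no proper non-trivial subgroups. Conjecture 1.3 of \cite{AGJ} is left open for composite lengths.

\begin{thebibliography}{99}

\bibitem{AGJ} J.~Aaronson, C.~Groenland and T.~Johnston, Cyclically covering subspaces in $\F_2^n$, \emph{J. Combin. Theory Ser. A} 181 (2021), 105436. Numbering follows the arXiv version.

\bibitem{BHR} J.~N. Bray, D.~F. Holt and C.~M. Roney-Dougal, \emph{The Maximal Subgroups of the Low-Dimensional Finite Classical Groups}, Cambridge University Press, 2013.

\bibitem{Cameron} P.~J. Cameron, Problem 190, in Research problems, \emph{Discrete Math.} 125 (1994).

\bibitem{CER} P.~J. Cameron, D.~Ellis and W.~Raynaud, Smallest cyclically covering subspaces of $\F_q^n$, and lower bounds in Isbell's conjecture, \emph{European J. Combin.} 81 (2019), 242--255.

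\bibitem{CFK} P.~J. Cameron, P.~Frankl and W.~M. Kantor, Intersecting families of finite sets and fixed-point-free $2$-elements, \emph{European J. Combin.} 10 (1989), 149--160.

\bibitem{CS} E.~Crestani and P.~Spiga, Fixed-point-free elements in $p$-groups, \emph{Israel J. Math.} 180 (2010), 413--424.

\bibitem{Harper} S.~Harper, Permutation groups, derangements and connections, arXiv:2611.21894, 2026.

\bibitem{Hooley} C.~Hooley, On Artin's conjecture, \emph{J. Reine Angew. Math.} 225 (1967), 209--220.

\bibitem{Isbell} J.~R. Isbell, Homogeneous games II, \emph{Proc. Amer. Math. Soc.} 11 (1960), 159--161.

\bibitem{KL} P.~Kleidman and M.~W. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem{Liebeck} M.~W. Liebeck, On the orders of maximal subgroups of the finite classical groups, \emph{Proc. London Math. Soc. (3)} 50 (1985), 426--446.

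\bibitem{LPS} M.~W. Liebeck, C.~E. Praeger and J.~Saxl, Transitive subgroups of primitive permutation groups, \emph{J. Algebra} 234 (2000), 291--361.

\bibitem{OpenAI} OpenAI, Primitive roots for every admissible integer base, preprint, October 2026, \url{https://github.com/openai/math}.

\bibitem{Seitz} G.~M. Seitz, Flag-transitive subgroups of Chevalley groups, \emph{Ann. of Math. (2)} 97 (1973), 27--56.

\bibitem{TaoVu} T.~Tao and V.~H. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
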